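\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{exam}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof:\ }}{\hfill$\Box$\par\medskip}
\newcommand{\vol}{\mathit{vol}}

\begin{document}

\title{A Short Proof of the Fekete--Schepers Theorem\\ on Conservative Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many lower bounds for packing boxes into containers are obtained by changing
the sizes of the boxes and then comparing volumes. This is justified by a theorem
of Fekete and Schepers: a change of sizes that respects all one-dimensional
capacity constraints turns a packable set of boxes into a packable set.
Earlier proofs order the boxes, reposition them recursively, and estimate the
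result along a chain of predecessors. We give a proof that consists of one formula
and one inequality. The new coordinate of a box is the optimal value of a knapsack
problem whose capacity is its old coordinate. With one added condition, the same
proof covers prescribed overlaps and packing classes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Deciding whether a set of axis-parallel boxes fits into a container is the basic
step in exact methods for cutting and loading problems; see \cite{ILMMM} for a
survey. The quickest way to obtain a negative answer is to compare volumes.
Fekete and Schepers \cite{FS2} made this test much stronger by allowing the sizes
to be changed first. They call the new sizes a {\em conservative scale} if, in each
direction, any boxes whose old widths sum to at most the width of the container
have the same property for the new widths. Their main result
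\cite[Theorem~6 and Corollary~8]{FS2} says that packability survives such a
change, so that the volume test may be applied to the new sizes.

The proof in \cite{FS2} replaces a packing by the interval graphs of its
projections and observes that these also serve for the new sizes. The real work is
the way back to a packing, which is done in the companion paper
\cite[Lemma~1]{FS1}. There the complement of each graph is oriented transitively,
positions are defined by recursion along this orientation, and the recursion is
unrolled into a path to show that no box leaves the container.
For scales that come from dual feasible functions, there is a more direct
argument, sketched in two dimensions by Bansal, Caprara, and Sviridenko \cite{BCS}
and completed by Sharma \cite[Appendix~E]{Sha}. It is the simplest earlier proof
that we know. It introduces a predecessor relation and levels of boxes,
computes new positions recursively, extracts a chain to bound them, and repeats
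this for one direction after another.

In this paper, we show that the order, the recursion, and the chain can all be
dropped. The definition of a conservative scale is itself a bound on a knapsack
problem of capacity $1$. We let the capacity vary, and use the optimal value as a
new coordinate on the axis. The boxes stay in the container because of the
hypothesis, and they stay apart because the optimal value is monotone.
No result from the literature is used in the proofs.

The ingredients have a history. Gilmore and Gomory \cite{GG} studied the
value of a knapsack problem as a function of its capacity, and superadditivity
is central to the theory of dual feasible functions \cite{ACVR}. Restricting
coordinates to sums of item sizes goes back to Herz \cite{Herz} and to
Christofides and Whitlock \cite{CW}. Separating objects by labelling them with
optimal values is the idea of Seidenberg's proof \cite{Sei} of the
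Erd\H{o}s--Szekeres theorem; see \cite{TWY} for a weighted form of that theorem.
The relation of conservative scales to knapsack polyhedra is studied in \cite{BKRS}.
What we contribute is the placement rule~(\ref{eq:f}), which we have not seen
before, and the resulting proof. The theorems themselves are due to Fekete and
Schepers.

We proceed as follows. Section~\ref{sec:prelim} fixes notation, and
Section~\ref{sec:dual} explains the idea in a special case.
Section~\ref{sec:CS} contains the proof of the main theorem.
Section~\ref{sec:bounds} records the resulting bounds, and Section~\ref{sec:PC}
derives the statements of \cite{FS2} on packing classes.
Theorem numbers in \cite{FS1,FS2} refer to the arXiv versions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Boxes and Sizes}
After scaling the axes, the container is the $d$-dimensional unit cube.
An instance $(V,w)$ consists of a finite set $V$ of boxes and a
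{\em size function} $w:V\to[0,1]^d$. Widths may be zero. For $S\subseteq V$ we write
\[
w_i(S):=\sum_{b\in S}w_i(b),\qquad
\vol_w(S):=\sum_{b\in S}\prod_{i=1}^d w_i(b).
\]

\subsection{Orthogonal Packings}
A map $p:V\to[0,1]^d$ assigns to each box $b$ its {\em $i$-projections}
\[
I_i(b):=[\,p_i(b),\,p_i(b)+w_i(b)\,),\qquad i=1,\dots,d.
\]
As in \cite{FS1}, we call $p$ a {\em packing} of $(V,w)$ if
$p_i(b)+w_i(b)\le 1$ for all $i$ and $b$, and any two distinct boxes have disjoint
$i$-projections for some $i$. The sets $I_1(b)\times\dots\times I_d(b)$ are then
disjoint subsets of the unit cube, so $\vol_w(V)\le 1$.

\section{Dual Feasible Functions}
\label{sec:dual}

The best-known way of changing sizes comes from one-dimensional bin packing.

\begin{definition}[Dual Feasible Functions]
\label{def:dff}
We call $u:[0,1]\to[0,1]$ {\em dual feasible} if every finite sequence
$x_1,\dots,x_m\in[0,1]$ with $\sum_j x_j\le 1$ satisfies $\sum_j u(x_j)\le 1$.
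\end{definition}

The following observation serves only as motivation. Suppose that $u$ is
nondecreasing and that
\begin{equation}
\label{eq:super}
u(s)+u(x)\le u(s+x)\qquad\mbox{whenever } s+x\le 1.
\end{equation}
(This holds for all maximal dual feasible functions \cite[Theorem~2.1]{ACVR}.)
If a box occupies $[s,s+x)$ on some axis, then its new width $u(x)$ fits into
$[u(s),u(s+x))$. So we can repack by moving every coordinate $s$ to $u(s)$.

In general, no such function is given to us, and the new width of a box need not
even be determined by its old width. However, (\ref{eq:super}) is needed only for
the intervals that occur in the packing at hand. For these, a suitable function
can always be written down.

\section{Conservative Scales}
\label{sec:CS}

\begin{definition}[Conservative Scales]
\label{def:cs}
A size function $w'$ on $V$ is a {\em conservative scale} for $(V,w)$ if, for all
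$i\in\{1,\dots,d\}$ and all $S\subseteq V$,
\begin{equation}
\label{eq:cs}
w_i(S)\le 1\quad\Longrightarrow\quad w'_i(S)\le 1.
\end{equation}
\end{definition}

\begin{theorem}
\label{th:main}
Let $p$ be a packing of $(V,w)$, and let $w'$ be a conservative scale for $(V,w)$.
Then $(V,w')$ has a packing $p'$, and hence $\vol_{w'}(V)\le 1$.
Moreover, $i$-projections that are disjoint under $p$ are disjoint under $p'$.
\end{theorem}

\begin{proof}
It suffices to place the new projections within $[0,1]$ on each axis, so that
disjoint ones stay disjoint. Fix an axis and omit its index. For $t\in[0,1]$, let
\begin{equation}
\label{eq:f}
f(t):=\max\bigl\{\,w'(S)\ \bigm|\ S\subseteq V,\ \ w(S)\le t,\ \
I(c)\subseteq[0,t)\mbox{ for all }c\in S\,\bigr\},
\end{equation}
and call the sets $S$ in this maximum {\em admissible} for $t$.
Clearly $f$ is nonnegative and nondecreasing, and $f(1)\le 1$ by (\ref{eq:cs}).

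Let $b$ be a box with $I(b)=[s,t)$ and $s<t$. A set that is admissible for $s$
does not contain $b$, and adding $b$ makes it admissible for $t$. Thus
\begin{equation}
\label{eq:key}
f(s)+w'(b)\le f(t).
\end{equation}
Put $p'(b):=f(s)$. By (\ref{eq:key}), the new projection of $b$ lies in
$[f(s),f(t))$. As $f$ is nondecreasing, these intervals lie in $[f(0),1)$, and
they are disjoint whenever the intervals $[s,t)$ are.

The boxes with $w(b)=0$, if any, form a set that is admissible for $0$.
So their new projections fit side by side into $[0,f(0))$, where they meet no others.
\end{proof}

All new coordinates are sums of new widths, so rational data give a rational packing.
Applying Definition~\ref{def:dff} to the sequence $(w_i(b))_{b\in S}$ gives the form
in which the theorem is used most often.

\begin{coro}
\label{co:dff}
If $u_1,\dots,u_d$ are dual feasible, then $w':=(u_1\circ w_1,\dots,u_d\circ w_d)$
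is a conservative scale for $(V,w)$. If $(V,w)$ has a packing, then so does $(V,w')$.
\end{coro}

The sets in (\ref{eq:f}) need not form chains in the packing. The following example
shows that the placement differs from the earlier ones.

\begin{exam}
Let $a$ and $b$ have size $(0.2,\,0.5)$ and positions $(0,0)$ and $(0,\,0.5)$.
Let $c$ have size $(0.5,\,1)$ and position $(0.5,\,0)$. Keep the heights, and change
the widths to $0.3$, $0.3$, and $0.4$. This is a conservative scale, as the new widths
sum to $1$. Pushing $c$ against its predecessors would give it the first coordinate
$0.3$. Our rule gives $f(0.5)=0.6$. This value is attained by $\{a,b\}$, although
$a$ and $b$ lie on top of each other.
\end{exam}

\section{Bounds for Orthogonal Packing Problems}
\label{sec:bounds}

The bounds for the knapsack, bin packing, and strip packing problems now follow
as in \cite{FS2}.

\begin{coro}
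Let $w'$ be a conservative scale for $(V,w)$.
\begin{enumerate}
\item Every set $S\subseteq V$ that fits into one container has $\vol_{w'}(S)\le 1$.
\item At least $\lceil\vol_{w'}(V)\rceil$ containers are needed to pack $V$.
\item If $w'_d=w_d$, then a strip with unit base that holds $V$ has height at least
$\vol_{w'}(V)$.
\end{enumerate}
\end{coro}

\begin{proof}
The restriction of $w'$ to $S$ is a conservative scale for $(S,w)$, so
Theorem~\ref{th:main} gives the first claim. Summing over the containers gives the
second. For a strip of height $H>0$, divide the last components of $w$ and $w'$ by $H$.
Condition (\ref{eq:cs}) still holds, and Theorem~\ref{th:main} gives
$\vol_{w'}(V)/H\le 1$.
\end{proof}

The assumption $w'_d=w_d$ is not stated in \cite[Lemma~11]{FS2}, but it cannot simply
be omitted. Two boxes of size $(1,\,0.6)$ fit into a strip of height $1.2$, while
enlarging both to $(1,1)$ is a conservative scale of total volume $2$.

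\section{Bounds for Packing Classes}
\label{sec:PC}

In a branch-and-bound search, some pairs of boxes are already known to overlap in
certain directions, and Fekete and Schepers use this to weaken (\ref{eq:cs}).
Let $\mathcal E=(\mathcal E_1,\dots,\mathcal E_d)$ be edge sets on $V$.
A set of boxes is {\em $\mathcal E_i$-stable} if no two of its members are joined
by an edge of $\mathcal E_i$.

\begin{definition}[Generalization of Definition~\ref{def:cs}]
A size function $w'$ is a {\em conservative scale} for $(V,w,\mathcal E)$ if
(\ref{eq:cs}) holds for all $i$ and all $\mathcal E_i$-stable sets $S$.
\end{definition}

\begin{theorem}
\label{th:overlap}
Let $p$ be a packing of $(V,w)$ in which, for all $i$, any two boxes joined by an
edge of $\mathcal E_i$ have intersecting $i$-projections. Then the conclusions of
Theorem~\ref{th:main} hold for every conservative scale $w'$ for $(V,w,\mathcal E)$.
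\end{theorem}

\begin{proof}
Admit only $\mathcal E_i$-stable sets in (\ref{eq:f}). Again $f$ is nonnegative and
nondecreasing, with $f(1)\le 1$. Adding $b$ to a set that is admissible for $s$ keeps
it stable, because $[s,t)$ misses $[0,s)$. The boxes of width zero form a stable set,
because their projections are empty. The rest of the proof is unchanged.
\end{proof}

The results in \cite{FS2} are phrased in terms of {\em packing classes}. A packing class
for $(V,w)$ is a tuple $E=(E_1,\dots,E_d)$ of edge sets on $V$ with these properties:
\begin{itemize}
\item[(P1)] every $(V,E_i)$ is an interval graph;
\item[(P2)] $w_i(S)\le 1$ for all $i$ and all $E_i$-stable sets $S$;
\item[(P3)] no edge belongs to all of $E_1,\dots,E_d$.
\end{itemize}
These need no separate construction, because any interval representation of a
packing class is already a packing, with other sizes.

\begin{theorem}
\label{th:class}
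Let $E$ be a packing class for $(V,w)$ with $\mathcal E_i\subseteq E_i$ for all $i$,
and let $w'$ be a conservative scale for $(V,w,\mathcal E)$. Then $E$ is a packing class
for $(V,w')$, the instance $(V,w')$ has a packing, and $\vol_{w'}(V)\le 1$.
\end{theorem}

\begin{proof}
An $E_i$-stable set $S$ is $\mathcal E_i$-stable and has $w_i(S)\le 1$, so
$w'_i(S)\le 1$. This is (P2) for $w'$, while (P1) and (P3) do not involve sizes.

By (P1), we can represent each $(V,E_i)$ by half-open intervals in $[0,1)$.
(Extend closed intervals slightly to the right, and rescale.)
Let $p_i(b)$ be the left end and $\hat w_i(b)$ the length of the interval of $b$.
By (P3), $p$ is a packing of $(V,\hat w)$, and its overlaps are given by $E$.
By (P2) for $w'$, the function $w'$ is a conservative scale for $(V,\hat w,E)$.
Now apply Theorem~\ref{th:overlap}.
\end{proof}

For empty $\mathcal E_i$, this gives Theorem~6 and Corollary~8 of \cite{FS2}.
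In general, it gives their Theorem~17 and Corollary~19. (In the latter, ``sufficient''
should read ``necessary'', which is how it is used in their Example~21.)
For $w'=w$, it shows that every packing class yields a packing, which is the main result
of \cite{FS1}. In this last proof, all overlaps are prescribed and the admissible sets
are chains. The placement then agrees with that of \cite{FS1} for the left-to-right
orientation, and only its verification is shorter.

We also recover \cite[Theorem~16]{FS2}, whose original proof rests on the perfection
of interval graphs.

\begin{coro}
Under the assumptions of Theorem~\ref{th:class}, for every $i$, each set
$S\subseteq V$ contains a clique of $(V,E_i)$ with $\lceil w'_i(S)\rceil$ members.
\end{coro}

\begin{proof}
In the packing $p'$ just constructed, the $i$-projections of the boxes in $S$ lie in
$[0,1)$ and have total length $w'_i(S)$. So some point lies in at least
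$\lceil w'_i(S)\rceil$ of them. These boxes overlap pairwise in direction $i$ under
$p'$, and therefore also under $p$.
\end{proof}

\section{Conclusions}

We have proved the theorem of Fekete and Schepers in all dimensions, for arbitrary
conservative scales, and with prescribed overlaps. Everything follows from
inequality~(\ref{eq:key}), which is obtained by adding one item to a knapsack.
In particular, the validity of the volume bounds does not depend on the theory of
packing classes. That theory keeps its role in enumeration, and its basic existence
theorem is a special case of the same argument.

\end{document}
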